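# The exact penalty threshold and maximal risk of jump-penalized least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boysen, Kempe, Liebscher, Munk and Wittich proved convergence rates for the jump-penalized least squares (Potts) estimator on the approximation spaces $\mathcal A^\alpha$ when the penalty per jump exceeds $6\log n$. For Gaussian noise we determine the maximal risk on balls of $\mathcal A^\alpha$, up to constant factors, for every penalty between $1$ and $n$. The constant $6$ can be replaced by $2\alpha/(2\alpha+1)$, also almost surely and for sub-Gaussian noise, and this value is optimal. For step functions, the threshold for recovering the number of jumps is $\log n+\frac12\log\log n$, asymptotically half of Schwarz's penalty.

## 1. Introduction

### 1.1 Setting

We observe
$$Y_i=\theta_i+\xi_i,\qquad \theta_i=n\int_{(i-1)/n}^{i/n}f,\qquad 1\le i\le n.$$
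The $\xi_i$ are independent and satisfy $\mathbb Ee^{x\xi_i}\le e^{x^2/2}$ for all real $x$. The noise for different $n$ may be coupled arbitrarily. *Gaussian noise* means $\xi_i\sim N(0,1)$. Other noise levels follow by scaling.

Let $J(u)=\#\{i:u_i\ne u_{i+1}\}$. The Potts estimator is any measurable choice of
$$\hat\theta\in\arg\min_{u\in\mathbb R^n}\ \|Y-u\|^2+\lambda J(u).$$
Write $\iota u$ for the function equal to $u_i$ on $[(i-1)/n,i/n)$, and put $\hat f=\iota\hat\theta$. The Euclidean norm is $\|\cdot\|$ and the $L^2[0,1)$ norm is $\|\cdot\|_2$. This is the setting of [1], whose parameter $\gamma$ is $\lambda/n$.

Let $\Delta_k(f)$ be the $L^2$ distance from $f$ to the step functions with at most $k$ jumps. For $\alpha,M>0$ put
$$\mathcal A^\alpha(M)=\{f:\|f\|_\infty\le M,\ \Delta_k(f)\le Mk^{-\alpha}\text{ for all }k\ge1\},\qquad p=\frac1{2\alpha+1},\quad q=\frac{2\alpha}{2\alpha+1}.$$
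The space $\mathcal A^\alpha$ is the union of these balls. It contains the $\alpha$-Hölder functions for $\alpha\le1$, and $\mathcal A^1$ contains the functions of bounded variation.

### 1.2 Previous results

**Rates.** Theorem 2 of [1] states that for $f\in\mathcal A^\alpha$,
$$\|\hat f-f\|_2^2=O\big((\lambda_n/n)^q\big)\quad\text{almost surely},\tag{1}$$
provided $(6+\varepsilon)\log n\le\lambda_n=o(n)$. For Gaussian noise, $(2+\varepsilon)\log n$ gives the rate in probability [1, §3.4].

Birgé and Massart [2] and Lebarbier [3] proved oracle inequalities for penalties concave in the number $D$ of jumps. They count all partitions, which costs at least $2\log(n/D)$ per jump to leading order. Fan and Guan [4] proved an oracle inequality for the Potts estimator when $\lambda\ge C\log n$, and a risk bound for signals with $D$ jumps when $\lambda\ge C\log(en/D)$, with unspecified $C$. Li, Guo and Munk [5] obtained the rate $(\log n/n)^q$ for multiscale estimators. Both [1] and [5] state optimality up to a logarithmic factor.

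**Step functions.** Recovery of the number of jumps in [1] requires $\lambda_n/\log n\to\infty$. For consistency in probability, the best constant I know of is $2$. It appears in Yao's theorem on Schwarz's criterion [6], which assumes a bound on the number of jumps. Zheng, Eckley and Fearnhead [7] use $(2+\varepsilon)\log n$ without that bound, and remark that empirical results suggest this penalty is tight. The papers [8, 9] treat signals that vary with $n$, using a large constant or a different penalty.

### 1.3 New results

Throughout, $\lambda\ge1$. Put $\kappa=\frac12$ for Gaussian noise and $\kappa=1$ otherwise, and define
$$\rho=\lambda^\kappa e^{-\lambda},\qquad \tau=\lambda-\kappa\log\lambda-q\log n,\qquad 
\psi(\tau)=\begin{cases}e^{-\tau},&\tau\le0,\\(1+\tau)^{-p},&\tau\ge0.\end{cases}$$
Thus $n\rho=n^pe^{-\tau}$. Let $\mathcal R_n(\lambda)=\sup_{f\in\mathcal A^\alpha(M)}\mathbb E\|\hat f-f\|_2^2$.

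**Theorem 1.** *There are $c,C,n_0>0$, depending only on $\alpha$ and $M$, such that the following hold.*

*(a) For $1\le\lambda\le n$, we have $\mathcal R_n(\lambda)\le C\lambda n^{-q}\psi(\tau)$.*

*(b) For Gaussian noise, $n\ge n_0$ and $1\le\lambda\le n$, we have $\mathcal R_n(\lambda)\ge c\lambda n^{-q}\psi(\tau)$.*

*(c) Let $f\in\mathcal A^\alpha$ and let $\lambda_n\in[1,n]$ be possibly data-dependent. Then (1) holds if, almost surely,*
$$\liminf_{n\to\infty}\frac{\lambda_n}{\log n}>\frac{2\alpha}{2\alpha+1}.\tag{2}$$
*For Gaussian noise, $f=0$ and $\lambda_n=a\log n$ with $0<a<q$, (1) fails.*

For bounded variation, for example, the constant $6$ becomes $2/3$.

**Corollary 2.** *Let the noise be Gaussian and $\lambda_n\in[1,n]$ deterministic. Then $\mathcal R_n(\lambda_n)=O((\lambda_n/n)^q)$ if and only if (2) holds. The minimax risk on $\mathcal A^\alpha(M)$ has exact order $(\log n/n)^q$. The Potts estimator attains this order if and only if (2) holds and $\lambda_n=O(\log n)$.*

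The upper bound comes from an oracle inequality valid for every signal and every $\lambda\ge1$. Put
$$R_s=\min_u\{\|u-\theta\|^2+s(J(u)+1)\}.$$

**Theorem 3.** *Let $\theta\in\mathbb R^n$ and $1\le t\le\lambda$. Put $t_i=2^it$ and $i_*=\lfloor\log_2(\lambda/t)\rfloor$. With absolute constants,*
$$\mathbb E\big[\|\hat\theta-\theta\|^2+\lambda J(\hat\theta)\big]\le C\lambda\Big(n\rho e^t+\sum_{i=0}^{i_*}(i+1)\frac{R_{t_i}}{t_i}\Big)\le C'\Big(\frac\lambda tR_\lambda+n\lambda^{1+\kappa}e^{t-\lambda}\Big).$$

**Theorem 4.** *Let $f$ be a fixed step function with $K\ge0$ jumps, and let $1\le\lambda_n=o(n)$ be deterministic. If*
$$\lambda_n-\log n-\kappa\log\log n\to\infty,\tag{3}$$
*then $\mathbb P(J(\hat\theta)=K)\to1$, the jump locations are recovered within $O_{\mathbb P}(1/n)$, and $\|\hat f-f\|_2=O_{\mathbb P}(n^{-1/2})$. For Gaussian noise, (3) is also necessary for $\mathbb P(J(\hat\theta)=K)\to1$.*

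**Method and credit.** A short noise spike gains about $2\log n$ but costs two jumps, and spikes that pay for two jumps have density about $\rho$ under Gaussian noise. The main work is to show that no other arrangement of spurious jumps does better, even in the presence of a signal.

Local comparisons of minimizers were used in [1, Lemma A.3]. Discretizing endpoints according to scale is standard in multiscale testing [10]. The order of the Gaussian scan probability, which produces the term $\frac12\log\log n$, is due to Siegmund and Venkatraman [11]; see also [12]. We prove the non-asymptotic versions that we need.

## 2. Preliminaries

Intervals are sets of consecutive integers in $[1,n]$. For an interval $I$ put
$$Z_I(x)=|I|^{-1/2}\sum_{i\in I}x_i,\qquad Z_I=Z_I(\xi),\qquad S_I=\sum_{i\in I}\xi_i,\qquad V(I)=\min_{v\in\mathbb R}\sum_{i\in I}(\theta_i-v)^2.$$
The *scale* of $I$ is $\ell(I)=2^{\lfloor\log_2|I|\rfloor}$. We write $\|x\|_I^2=\sum_{i\in I}x_i^2$. Note that $V$ is monotone under inclusion.

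### 2.1 Local optimality

A *run* is a sequence of adjacent intervals $I_0,\dots,I_d$. Call it *rigid* if
$$\sum_{j=0}^dZ_{I_j}(Y-v)^2\ge d\lambda\quad\text{for every }v\in\mathbb R.\tag{4}$$
Call a run *stable* if all its subruns are rigid.

The *segments* of $\hat\theta$ are its maximal intervals of constancy. On each of them, $\hat\theta$ equals the mean of $Y$. Replacing $\hat\theta$ by $v$ on $d+1$ consecutive segments removes at least $d$ jumps and raises the residual sum of squares by the left side of (4). Hence **the segments of any minimizer with penalty at least $\lambda$ form a stable run**. Taking $d=1$ and $v=0$, and summing over jumps, gives
$$\lambda J(\hat\theta)\le2\|\hat\theta\|^2.\tag{5}$$
If adjacent intervals $B_1,\dots,B_k$ lie in one segment of level $v$, refitting them adds at most $k+1$ jumps. Therefore
$$\sum_{j=1}^kZ_{B_j}(Y-v)^2\le(k+1)\lambda.\tag{6}$$

### 2.2 Noise estimates

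We use the standard sub-Gaussian bounds $\mathbb P(|Z_I|>z)\le2e^{-z^2/2}$ and $\mathbb Ee^{bZ_I^2/2}\le(1-b)^{-1/2}$ for $0<b<1$.

Put $W_Q=|Q|^{-1}\max_{B\subset Q}S_B^2$, the maximum being over subintervals, and $W_\varnothing=0$. Doob's maximal inequality gives
$$\mathbb P(W_Q>x)\le2e^{-x/8},\qquad \mathbb Ee^{W_Q/16}\le3.\tag{7}$$

Suppose a family of intervals has a common point and union $B^+$. Then $S_B$ is a sum of two independent martingales, indexed by the two endpoints of $B$. Applying Doob's $L^2$ inequality in each index gives, for convex $\varphi\ge0$,
$$\mathbb E\max_B\varphi(S_B)^2\le16\,\mathbb E\varphi(S_{B^+})^2.\tag{8}$$

**Lemma 5.** *For $z\ge1$, $\ \mathbb P(\max_{B\subset Q}|Z_B|\ge z)\le C|Q|z^{2\kappa}e^{-z^2/2}$.*

*Proof.* For each scale $\ell\le|Q|$, cut $Q$ into cells of length $h=\lceil\ell/z^2\rceil$. Group the intervals of scale $\ell$ according to the cells containing their endpoints. The total number of groups is at most
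$$C|Q|\sum_\ell \ell/h^2\le C|Q|\sum_\ell\min(\ell,z^4/\ell)\le C|Q|z^2.$$

The intervals of a group have a common point, and their union satisfies $|B^+|\le(1+2/z^2)|B|$. So $Z_B\ge z$ implies $S_B\ge y|B^+|^{1/2}$, where
$$y^2=\frac{z^2}{1+2/z^2}\ge\max(z^2-2,\ z^2/3).$$
By (8) with $\varphi(x)=\exp(yx/(2|B^+|^{1/2}))$, this occurs in the group with probability at most $16e^{-y^2/2}$.

For Gaussian noise take instead $\varphi(x)=(x|B^+|^{-1/2}-y+1/y)_+$. The bound becomes
$$16y^2\,\mathbb E(Z_{B^+}-y+1/y)_+^2\le Cy^{-1}e^{-y^2/2}.$$
Sum over the groups and both signs. ∎

Put $G(m)=m\log^\kappa(em)$.

**Lemma 6.** *Let $0<b<1$, and let $r$ be deterministic with $\|r\|_Q^2\le s$. Then*
$$\mathbb E\exp\Big(\frac b2\max_{B\subset Q}Z_B(\xi+r)^2\Big)\le C_be^{C_bs}G(|Q|)^b.$$

*Proof.* For every $\varepsilon>0$,
$$Z_B(\xi+r)^2\le(1+\varepsilon)Z_B^2+(1+1/\varepsilon)\|r\|_B^2.\tag{9}$$
This proves the claim for bounded $|Q|$. So put $g=\log(e|Q|)$ and assume $b':=b(1+1/g)\le(1+b)/2$.

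First consider the intervals with $\|r\|_B^2\le1/g$. Let $T=\frac12\max_{B\subset Q}Z_B^2$ and $a=\log G(|Q|)\le2g$. Lemma 5 gives $\mathbb P(T>a+x)\le C(1+x)e^{-x}$ for $x\ge1$. By (9) with $\varepsilon=1/g$, these intervals contribute at most
$$e\,\mathbb Ee^{b'T}\le C_be^{b'a}\le C_be^{ba}.$$

Now mark the points $i\in Q$ at which $\lfloor g\sum_{j\in Q,\,j\le i}r_j^2\rfloor$ increases. There are at most $sg$ marks, and every remaining interval contains one. Fix $\varepsilon\in(0,1)$ with $b(1+\varepsilon)^2<1$. Group the intervals containing a given mark by their scale $\ell$ and by the cells of length $\lceil\varepsilon\ell/2\rceil$ containing their endpoints.

There are at most $C_bg$ groups per mark, and $|B^+|\le(1+\varepsilon)|B|$ in each. Apply (9), and then (8) with $\varphi(x)=\exp(b(1+\varepsilon)^2x^2/(4|B^+|))$. Each group contributes at most $C_be^{C_bs}$. The total is at most $C_bsg^2e^{C_bs}$, which is within the claimed bound. ∎

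## 3. Counting rigid runs

Fix $\beta=0.99$. An absolute constant $\delta\in(0,1/8]$ is chosen in the proof of Lemma 7.

A *profile* is a tuple $(\ell_0,\dots,\ell_k)$ of powers of two, with $1\le k\le4$. Put
$$m_j=\min(\ell_{j-1},\ell_j),\qquad w=\frac1{\ell_0}\prod_{j=1}^k\frac{\ell_{j-1}}{m_j}.$$
We consider two kinds of *chains* with this profile.

- A *plain chain* is a run $A_0,\dots,A_k$ with $\ell(A_j)=\ell_j$. For this kind, put $\Lambda=e^{-\beta k\lambda/2}$.
- A *spiked chain* is a run $A_0,B_1,A_1,\dots,B_k,A_k$ with $\ell(A_j)=\ell_j$ and $1\le|B_j|\le\delta m_j$. For this kind, put $\Lambda=\prod_{j=1}^k(G(m_j)e^{-\lambda})^\beta$.

A chain with union $U$ is *$s$-bad* if it is rigid and $V(U)\le s$. Chains are *disjoint* if their unions are.

**Lemma 7.** *Fix a profile and a kind of chain. There are absolute constants $C,C_0$ such that:*

*(a) the maximal number of disjoint $s$-bad chains has expectation at most $Ce^{C_0s}nw\Lambda$;*

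*(b) an $s$-bad chain with a prescribed first point exists with probability at most $Ce^{C_0s}\ell_0w\Lambda$.*

*Proof.* Consider only chains with $V(U)\le s$. Put $m_0=\ell_0$ and $m_{k+1}=\ell_k$. Let $x_j$ be the first point of $A_j$, and let $x_{k+1}=1+\max A_k$. Classify the chains by recording, for each $j$, the cell containing $x_j$ in a grid of mesh $\lceil\delta m_j\rceil$.

There are at most $Cn/\ell_0$ choices for the first cell. Given the cell of $x_{j-1}$, there are at most $C\ell_{j-1}/m_j$ choices for that of $x_j$. So there are at most $Cnw$ classes, and at most $C\ell_0w$ if $x_0$ is prescribed. Chains in one class overlap. It therefore suffices to show that a given class contains a rigid chain with probability at most $Ce^{C_0s}\Lambda$.

Fix a nonempty class. Let the *core* $A_j^0$ be the intersection of the intervals $A_j$ over the class. The cores are nonempty. The union of all chains in the class splits into consecutive sets
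$$Q_0,\ A_0^0,\ Q_1,\ A_1^0,\ \dots,\ A_k^0,\ Q_{k+1},$$
where the $Q_j$ may be empty and $|Q_j|\le2\delta m_j$. Each $A_j$ consists of its core and subintervals of $Q_j$ and $Q_{j+1}$. Each $B_j$ lies in $Q_j$.

Let $U^0$ be the smallest interval containing the cores, let $v$ be the mean of $\theta$ on $U^0$, and put $r=\theta-v$. Every chain in the class has $U^0\subset U$ and $|U|\le2|U^0|$. If $\bar\theta_U$ is the mean on $U$, then $|U^0|(v-\bar\theta_U)^2\le V(U)$. Hence
$$\|r\|_U^2=V(U)+|U|(v-\bar\theta_U)^2\le3s,$$
and
$$|Z_{A_j}(Y-v)|\le|Z_{A_j^0}|+\sqrt{2\delta W_{Q_j}}+\sqrt{2\delta W_{Q_{j+1}}}+\sqrt{3s}.$$

Put $\eta=1.001$, so that $\eta^2\beta<1$. For every chain in the class, the sum in (4) at this $v$ is at most
$$\Sigma+C_1s+C_1\delta\sum_{j=0}^{k+1}W_{Q_j},\qquad 
\Sigma=\eta\sum_{j=0}^kZ_{A_j^0}^2+\sum_{j=1}^k\max_{B\subset Q_j}Z_B(\xi+r)^2.\tag{10}$$
Here $C_1$ does not depend on $\delta$. For plain chains the last sum in $\Sigma$ is omitted, as are the products below.

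The terms of $\Sigma$ are independent. By Lemma 6,
$$\mathbb Ee^{\eta\beta\Sigma/2}\le Ce^{Cs}\prod_{j=1}^kG(m_j)^{\eta\beta}.$$
Choose $\delta$ so that $1001\,C_1\delta\le1/8$. The $W_{Q_j}$ are independent of one another. Hölder's inequality with exponents $\eta$ and $1001$, together with (7), shows that the exponential moment of order $\beta/2$ of the bound (10) is at most $Ce^{C_0s}\prod_jG(m_j)^\beta$.

Rigidity forces (10) to be at least $k\lambda$ for a plain chain and at least $2k\lambda$ for a spiked chain. Markov's inequality finishes the proof. ∎

Put $c_0=\min(1,1/(100C_0))$. Call a plain chain *rare* if it is $c_0\lambda$-bad, all its scales are at most $e^{2\lambda}$, and
$$we^{-k\lambda/2}\le e^{-5\lambda/4}.$$
Let $X_*$ be the maximal number of disjoint rare chains. There are $O(\lambda^5)$ relevant profiles, so Lemma 7 gives
$$\mathbb EX_*\le C\lambda^5ne^{-1.22\lambda}\le Cne^{-1.2\lambda}.\tag{11}$$

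Order the intervals of a run by length, breaking ties by position. An interior interval is a *peak* if it is larger than both neighbours, and a *valley* if it is smaller than both.

**Lemma 8.** *Consider a stable run whose union $U$ has $V(U)\le c_0\lambda$, whose intervals have length at most $e^{2\lambda}$, and which has no rare subrun. Then:*

*(i) of two adjacent interior intervals, exactly one is a peak;*

*(ii) every valley has scale less than $e^{\lambda/4}$;*

*(iii) every peak between two valleys has scale greater than $e^{3\lambda/4}$.*

*Proof.* Two adjacent intervals cannot both be peaks. Every other failure produces a rare chain, as follows.

(i) If neither interval is a peak, add their two outer neighbours. The four scales weakly decrease and then weakly increase. So $w=1/\min_j\ell_j\le1$, with $k=3$.

(ii) The valley and its neighbours have $w=1/\ell_1\le e^{-\lambda/4}$, with $k=2$.

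(iii) The five intervals centred at the peak have $w=\ell_2/(\ell_1\ell_3)\le e^{3\lambda/4}$, with $k=4$. ∎

## 4. Upper bounds

### 4.1 The number of segments

Fix $1\le t\le\lambda$, and let $t_i$ and $i_*$ be as in Theorem 3. Let $X_i$ be the maximal number of disjoint $c_0t_i$-bad spiked chains with $k=2$ and
$$e^{-2t_i}\le\rho\ell_1\le e^{-t_i},\qquad \rho\ell_0,\ \rho\ell_2\in[e^{-4t_i},e^{t_i}].$$
There are $O(t_i^3)$ such profiles. Each has $m_j\le1/\rho\le e^\lambda$, so $G(m_j)e^{-\lambda}\le2\rho m_j$. Since $w=\ell_1/(m_1m_2)$,
$$nw\Lambda\le Cn\rho\,(\rho\ell_1)(\rho m_1)^{\beta-1}(\rho m_2)^{\beta-1}\le Cn\rho e^{-0.92t_i}.$$
Lemma 7 therefore gives
$$\mathbb EX_i\le Cn\rho e^{-t_i/2}.\tag{12}$$

Let $N(s)$ be one plus the maximal number of disjoint intervals with $V(I)>s$. For any $u$, such an interval either contains a jump of $u$ or has $\|\theta-u\|_I^2>s$. Hence
$$N(c_0s)\le R_s/(c_0s).\tag{13}$$

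**Proposition 9.** *The number of intervals in any stable run is at most*
$$C\Big(n\rho e^t+(i_*+1)X_*+\sum_{i=0}^{i_*}(i+1)\big(N(c_0t_i)+X_i\big)\Big).$$

*Proof.* For bounded $\lambda$ the trivial bound $n$ suffices. So assume $2e^{\lambda/4}\le\delta e^{3\lambda/4}$.

Call an index $j$ *regular* if $I_{j-5},\dots,I_{j+5}$ exist and satisfy the hypotheses of Lemma 8. These blocks are disjoint for indices in one residue class modulo $11$. So the number of irregular indices is at most
$$E:=C\big(ne^{-2\lambda}+N(c_0\lambda)+X_*\big).$$
Each regular index is a peak or is followed by one. It therefore suffices to count peaks.

If $j$ is a regular peak, then $j\pm2$ and $j\pm4$ are peaks, and $j\pm1$ and $j\pm3$ are valleys. By Lemma 8, the run $I_{j-2},\dots,I_{j+2}$ is a spiked chain with $k=2$.

Give each peak the *depth* $y_j=-\log(\rho\,\ell(I_j))\le\lambda$. At most $n\rho e^t$ peaks have depth at most $t$.

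From any other peak, start the following walk. If the current peak $j$ is regular and one of $j\pm2$ has depth greater than $2y_j$, move to such a peak. Otherwise stop.

The walk stops at a peak whose depth lies in $(t_i,2t_i]$ for some $i\le i_*$. It has then made at most $i$ moves. So this peak is the endpoint of at most $2i+1$ walks. In particular, at most $(2i_*+1)E$ walks end at irregular peaks.

Let $j$ be a regular endpoint with depth in $(t_i,2t_i]$. Then $y_{j\pm2}\le4t_i$, so one of three cases occurs.

1. One of $I_{j\pm2}$ has scale greater than $e^{t_i}/\rho$. This holds for at most $2n\rho e^{-t_i}$ indices.
2. $V(I_{j-2}\cup\dots\cup I_{j+2})>c_0t_i$. This holds for at most $5N(c_0t_i)$ indices.
3. $I_{j-2},\dots,I_{j+2}$ is a chain of the type counted by $X_i$. This holds for at most $5X_i$ indices.

Multiply by $2i+1$ and sum over $i$. The contribution of $E$ has the required form, because $N(c_0\lambda)\le N(c_0t_{i_*})$ and $(i_*+1)e^{-2\lambda}\le C\rho$. ∎

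### 4.2 Proof of Theorem 3

Proposition 9 and (11)–(13) give the stated bound for $\lambda\,\mathbb EJ(\hat\theta)$.

Let $u$ attain $R_\lambda$. Let $\mathcal P$ be the common refinement of the partitions of $u$ and $\hat\theta$, and put $T=\sum_{I\in\mathcal P}Z_I^2$. Comparing the criterion at $\hat\theta$ and at $u$ gives
$$\|\hat\theta-\theta\|^2\le\|u-\theta\|^2+\lambda J(u)+2\sqrt T\big(\|\hat\theta-\theta\|+\|u-\theta\|\big).$$
Therefore
$$\|\hat\theta-\theta\|^2\le4R_\lambda+6T,\qquad|\mathcal P|\le J(\hat\theta)+R_\lambda/\lambda.\tag{14}$$

Every interval $I$ of scale $\ell$ lies in one of at most $2n/\ell$ windows $Q=(a\ell,(a+3)\ell]\cap[1,n]$, with $a\ge0$ an integer, and then $Z_I^2\le3W_Q$. Each window contains at most three disjoint intervals of that scale. Summing over the windows of all scales,
$$T\le48\lambda|\mathcal P|+3\sum_Q(3W_Q-48\lambda)_+.$$
By (7), the last sum has expectation at most $Cne^{-\lambda}$. Since $R_\lambda\le\lambda R_t/t$, the first inequality of the theorem follows. The second follows from $R_{t_i}\le R_\lambda$. ∎

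### 4.3 Proof of Theorem 1(a)

Let $f\in\mathcal A^\alpha(M)$. Take a step function with at most $k$ jumps within $2Mk^{-\alpha}$ of $f$. Truncate it to $[-M,M]$ and move its jumps to the grid. This gives $u$ with $J(u)\le k$ and
$$n\|f-\iota\theta\|_2^2+\|\theta-u\|^2=n\|f-\iota u\|_2^2\le C(nk^{-2\alpha}+k).$$
Taking $k=\lceil(n/s)^p\rceil$, we obtain
$$n\|f-\iota\theta\|_2^2+R_s\le Cs(n/s)^p,\qquad1\le s\le n.\tag{15}$$
Theorem 3 now yields
$$\mathcal R_n(\lambda)\le C\lambda n^{-q}\big(e^{t-\tau}+t^{-p}\big).$$
Choose $t=\max(1,\tau/2)$. ∎

### 4.4 Proof of the rate in Theorem 1(c)

Let $X$ be $X_*$ or one of the $X_i$. Whether a chain is bad depends only on the noise in its union. Stop at the first point by which $a$ disjoint chains of the relevant type have been completed. Independence of the remaining noise gives
$$\mathbb P(X\ge a+b)\le\mathbb P(X\ge a)\,\mathbb P(X\ge b).$$
With $a=\lceil2\mathbb EX\rceil+1$ we get $\mathbb P(X\ge ja)\le2^{-j}$. By Borel–Cantelli, $X=O((1+\mathbb EX)\log n)$ almost surely.

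Fix a rational $c\in(q,1)$. Apply Proposition 9 with $\lambda=c\log n$ and $t=\frac12(c-q)\log n$. Then $i_*$ is constant. The term $n\rho e^t$ and, almost surely, all the variables $X$ are $O(n^{p-\varepsilon})$ for some $\varepsilon>0$. By (13) and (15), almost surely
$$J(\hat\theta)=O\big((n/\log n)^p\big),$$
simultaneously for all minimizers with penalty at least $c\log n$. Intersecting these events over rational $c$ covers every sequence satisfying (2).

A union bound and Borel–Cantelli also give $\max_IZ_I^2\le8\log n$ eventually. Now (14) and (15), applied pathwise at $\lambda_n$, give
$$n\|\hat f-f\|_2^2=O\big(n^p\lambda_n^q+n^p(\log n)^q\big)=O(n^p\lambda_n^q).$$
This is (1). The failure below $q$ is proved in Case 1 of §5.1. ∎

## 5. Lower bounds

In this section the noise is Gaussian.

**Lemma 10.** *If $\sqrt\lambda\le z\le\sqrt{2\lambda}$ and $|Q|\ge3\lceil\lambda\rceil$, then*
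$$\mathbb P\Big(\max_{B\subset Q}Z_B>z\Big)\ge1-\exp\big(-c|Q|\sqrt\lambda\,e^{-z^2/2}\big).$$

*Proof.* Put $h=\lceil\lambda\rceil$. In a block of length $3h$, consider the $h^2$ intervals that start in the first third and end in the last third. For two of them, $B=[a,b]$ and $B'=[a',b']$, put $d=|a-a'|+|b-b'|$. The correlation of $Z_B$ and $Z_{B'}$ is
$$r=\Big(1-\frac{|B\setminus B'|}{|B|}\Big)^{1/2}\Big(1-\frac{|B'\setminus B|}{|B'|}\Big)^{1/2}\le1-\frac d{6h}.$$
Let $\bar\Phi$ be the normal tail function. Since $e^{x^2/2}\bar\Phi(x)$ is decreasing,
$$\mathbb P(Z_B>z,\ Z_{B'}>z)\le\bar\Phi\big(z\sqrt{2/(1+r)}\big)\le\bar\Phi(z)e^{-z^2(1-r)/4}\le\bar\Phi(z)e^{-d/48}.$$
So the number $X$ of exceedances in the block satisfies $\mathbb EX^2\le C\,\mathbb EX$. By Cauchy–Schwarz,
$$\mathbb P(X>0)\ge ch^2\bar\Phi(z)\ge c'h\sqrt\lambda\,e^{-z^2/2}.$$
Finally, $Q$ contains at least $|Q|/(6h)$ disjoint blocks, and these are independent. ∎

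By (6) with $k=1$ we also have the following fact.

**(F)** Suppose $\theta$ is constant on an interval containing $B$ and $B'$ with $Z_B>\sqrt{2\lambda}$ and $Z_{B'}<-\sqrt{2\lambda}$. Then $\hat\theta$ jumps inside that interval.

### 5.1 Proof of Theorem 1(b)

**Case 1: $\tau\le1$.** Take $f=0$ and $L=\lceil3/\rho\rceil$. Then $L\ge3\lceil\lambda\rceil$, because $\lambda\rho<1/2$. Since $n\rho\ge n^p/e$, there are at least $cn\rho$ disjoint pairs of adjacent windows of length $L$.

By Lemma 10, each pair independently satisfies the hypothesis of (F) with probability at least $c$. By (5),
$$\mathbb E\|\hat f\|_2^2\ge c\lambda\rho=c\lambda n^{-q}e^{-\tau}.$$
If $\lambda=a\log n$ with $0<a<q$, Hoeffding's inequality and Borel–Cantelli give $\|\hat f\|_2^2\ge cn^{-a}$ eventually, almost surely. This completes Theorem 1(c).

**The test signal for the other cases.** Put $c_1=\min(1/100,\,4^{-\alpha}M^2/16)$. For $c_1\le s\le c_1n$ let
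$$m=\lfloor(c_1n/s)^p\rfloor,\qquad L=\lfloor n/(8m)\rfloor,\qquad a=\sqrt{s/L}.$$
For large $n$ we have $1\le m\le n^p\le n/8$, and so $L\ge n/(16m)\ge n^q/16$.

Let $\theta$ consist of $m$ periods followed by zeros. Each period has $4L$ entries $a$ and then $4L$ entries $-a$. Then $\|\theta\|^2=8ms$. The function $f=\iota\theta$ has at most $2m$ jumps, and $a(2m)^\alpha\le M$. Thus $f\in\mathcal A^\alpha(M)$.

**Case 2: $1\le\tau\le\varepsilon\lambda$,** where the absolute constant $\varepsilon\le1/4$ is chosen below. Here $\lambda=O(\log n)$. Take $s=C_2\tau$ with $C_2>16$, and put $z^2=2(\lambda-\tau)$. Then
$$L\sqrt\lambda\,e^{-z^2/2}=Ln^{-q}\ge1/16.$$
By Lemma 10, a window of length $L$ contains an interval with $Z_B>z$ with probability at least an absolute constant $c_2>0$.

Call a positive half-period $H$ *good* if $W_H\le s/4$ and its first and last quarters contain intervals $B$ and $B'$ with $Z_B,Z_{B'}>z$. Define good negative half-periods by reversing the sign of the noise. Fix $C_2$ so that $2e^{-C_2/32}\le c_2^2/2$. By (7), both halves of a period are good with probability at least $c_3=c_2^4/4$.

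Suppose both halves are good and $\hat\theta$ equals a constant $v$ on the period. By symmetry assume $v\le0$, and consider the positive half. The interval $A$ between $B$ and $B'$ has $2L\le|A|\le4L$, and
$$\sum_{i\in A}(Y_i-v)\ge2La-\sqrt{sL}=\sqrt{sL}.$$
Hence
$$Z_B(Y-v)^2+Z_A(Y-v)^2+Z_{B'}(Y-v)^2>4(\lambda-\tau)+s/4>4\lambda,$$
which contradicts (6). Thus $\mathbb EJ(\hat\theta)\ge c_3m$. If $\varepsilon\le c_3/(64C_2)$, then (5) gives
$$\mathbb E\|\hat\theta-\theta\|^2\ge\tfrac12\mathbb E\|\hat\theta\|^2-\|\theta\|^2\ge\tfrac14c_3\lambda m-8ms\ge\tfrac18c_3\lambda m\ge c\lambda(n/\tau)^p.$$

**Case 3: $\tau\ge\varepsilon\lambda$.** Take $s=c_1\lambda$. Suppose $\|\hat\theta-\theta\|\le\|\theta\|/2$. Then (5) gives $\lambda J(\hat\theta)\le36ms$, so $J(\hat\theta)<m/2$. Hence $\hat\theta$ is constant on at least half of the periods. Each of these contributes at least $8s$ to the loss, so $\|\hat\theta-\theta\|^2\ge\|\theta\|^2/2$. This is a contradiction.

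Therefore, for every realization of the noise,
$$\|\hat\theta-\theta\|^2\ge2ms\ge c\lambda(n/\lambda)^p\ge c'\lambda n^p\psi(\tau).\qquad∎$$

### 5.2 Proof of Corollary 2

By Theorem 1, $\mathcal R_n(\lambda)\asymp(\lambda/n)^q\,\lambda^p\psi(\tau)$. Since $\tau\le\lambda$, the factor $\lambda^p\psi(\tau)$ is always at least $2^{-p}$. Under (2) we have $\tau\ge c\lambda$ eventually, so this factor is bounded.

If (2) fails, then $\lambda_n/\log n\to a\le q$ along a subsequence. If $a<q$, then $\psi(\tau)$ grows like a power of $n$. If $a=q$, then $\tau=o(\lambda_n)$ and $\lambda_n^p\psi(\tau)\to\infty$. This proves both equivalences, once the minimax order is known.

The minimax lower bound is a standard application of Fano's inequality. Take $k=\lfloor c(n/\log n)^p\rfloor$ disjoint blocks. Let each consist of $D=\lfloor n^{q/2}\rfloor$ cells of length $h=\lfloor n/(kD)\rfloor$. Choose one cell in each block, independently and uniformly. Let $\theta=\sqrt{(\log D)/(4h)}$ on the chosen cells and $\theta=0$ elsewhere.

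Then $f=\iota\theta$ has at most $2k$ jumps, $\|f\|_\infty\to0$, and $\|f\|_2^2=k\log D/(4n)$. So $f\in\mathcal A^\alpha(M)$ if $c$ is small and $n$ is large.

Within a block, two alternatives have squared distance $\frac12\log D$ and Kullback–Leibler divergence $\frac14\log D$. The other blocks carry no information about this one. By Fano's inequality, the alternative nearest to any given estimator is wrong with probability at least $1/2$ for large $n$. The expected value of $n\|\hat f-f\|_2^2$ is therefore at least $k(\log D)/16$ for every estimator $\hat f$. This gives the order $(\log n/n)^q$. ∎

## 6. Proof of Theorem 4

Condition (3) is equivalent to $n\rho\to0$.

**Necessity.** Let the noise be Gaussian, and suppose $n\rho\ge c>0$ along a subsequence. Then $\lambda=O(\log n)$. Inside one constant piece of $f$, choose $K+1$ disjoint pairs of adjacent windows with lengths proportional to $n$. By Lemma 10 and (F), $\mathbb P(J(\hat\theta)\ge K+1)$ stays bounded away from zero.

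For sufficiency assume $n\rho\to0$. Then $\lambda\to\infty$, and $n\le1/\rho\le e^\lambda$ eventually.

**Lemma 11.** *Let $H=H_n$ be deterministic intervals with $V(H)\le s$ for a fixed $s$. With probability tending to one, $H$ is not the union of a stable run $I_0,\dots,I_d$ with $d\ge1$.*

*Proof.* By (11), with probability tending to one there are no rare chains.

Next consider $s$-bad plain chains that start at the left end of $H$, have $k\le2$, and satisfy $\ell_0we^{-k\lambda/2}\le e^{-\lambda/4}$. By Lemma 7(b), such a chain exists with probability $O(\lambda^3e^{-0.24\lambda})$. The mirror statement holds at the right end. Work on the event that none of these chains exists, and suppose $H$ is the union of a stable run with $d\ge1$.

The pair $I_0,I_1$ must have $\ell(I_0)>\ell(I_1)$, since otherwise $\ell_0w=1$. Likewise $\ell(I_d)>\ell(I_{d-1})$, so $d\ge2$. The triple $I_0,I_1,I_2$ has $\ell_0w=\ell_0/m_2\le\ell_0$, which forces $\ell(I_0)>e^{3\lambda/4}$. The same holds for $I_d$.

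Neither $I_1$ nor $I_{d-1}$ is a peak. By Lemma 8, $d$ is even, the odd-indexed intervals have length less than $2e^{\lambda/4}$, and the even-indexed intervals have scale greater than $e^{3\lambda/4}$.

Choose an even index $j$ with the smallest scale, and write this scale as $\ell=e^{-y}/\rho$. Then $y\ge-\log(n\rho)\to\infty$. The other even-indexed scales lie in $[\ell,1/\rho]$, so each has $O(y)$ possible values.

- If $0<j<d$, then $I_{j-2},\dots,I_{j+2}$ is an $s$-bad spiked chain with $nw=n/\ell\le e^y$ and $\Lambda\le Ce^{-2\beta y}$. By Lemma 7(a), this has probability $O(y^2e^{-0.98y})$ for a given $\ell$.
- If $j=0$, then $I_0,I_1,I_2$ is an $s$-bad spiked chain with $\ell_0w=1$ and $\Lambda\le Ce^{-\beta y}$. By Lemma 7(b), this has probability $O(ye^{-0.99y})$. The case $j=d$ is symmetric.

The possible values of $y$ are spaced by $\log2$, so the sum of these bounds tends to zero. ∎

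**Localization.** Consider a jump of $f$ at $x$, from level $\mu_-$ to level $\mu_+$. Put
$$\Delta=|\mu_+-\mu_-|,\qquad i_0=\lceil nx\rceil,\qquad h=\lceil16\lambda/\Delta^2\rceil=o(n).$$
We show that $\hat\theta$ has a jump within $O_{\mathbb P}(1)$ of $i_0$.

By a union bound, with probability tending to one $|Z_B|\le\sqrt\lambda/4$ for all $B\subset[i_0-300h,\,i_0+300h]$. Work on this event.

Let $v$ be the level of the segment containing $i_0$, and let $b$ be its last point. By symmetry we may assume $|v-\mu_+|\ge\Delta/2$. For large $n$ we have $\theta=\mu_+$ on $F=(i_0,i_0+300h]$. By (6), if a segment of level $v_*$ contains an interval $B\subset F$, then
$$|v_*-\mu_+|\sqrt{|B|}\le\sqrt{2\lambda}+\sqrt\lambda/4\le2\sqrt\lambda.\tag{16}$$
In particular $b\le i_0+h$.

Let $I'$ be the next segment, with level $v'$. We claim that $|I'|\ge16h$. Suppose not, and let $I''$, with level $v''$, be the segment after it.

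- If $|I''|\le256h$, both segments lie in $F$. Then (4) at the level $\mu_+$ gives $\lambda/8\ge\lambda$, which is false.
- If $|I''|>256h$, then (16) gives $|v''-\mu_+|\le\frac18\sqrt{\lambda/h}$. Hence $|Z_{I'}(Y-v'')|\le\frac34\sqrt\lambda$. Changing the level on $I'$ to $v''$ removes a jump at a cost below $\lambda$, contradicting optimality.

This proves the claim, and (16) now gives $|v'-\mu_+|\le\Delta/8$.

If $b>i_0$, moving the jump from $b$ to $i_0$ cannot reduce the residual sum of squares. So the mean of $Y$ on $(i_0,b]$ is at least as close to $v$ as to $v'$. This forces $|S_{(i_0,b]}|\ge3\Delta(b-i_0)/16$. The probability that this holds for some $b\ge i_0+D$ is at most
$$\sum_{d\ge D}2e^{-9\Delta^2d/512},$$
which tends to zero as $D\to\infty$. This proves localization.

**Conclusion.** Given $\varepsilon>0$, choose $D$ so that, for large $n$ and with probability at least $1-\varepsilon$, every true jump has an estimated jump within $D$ grid points. Select one estimated jump for each true jump.

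The number of possible position vectors of the selected jumps is bounded in $n$. Each vector cuts $[1,n]$ into $K+1$ intervals $H$, with $V(H)$ bounded in terms of $D$ and $f$. By Lemma 11 and a union bound over these vectors, the probability that $\hat\theta$ has any further jump is $o(1)$.

Thus, with probability at least $1-\varepsilon-o(1)$, the estimator has exactly $K$ jumps, each within $D$ grid points of the corresponding true jump. On this event $\hat f$ is one of boundedly many least squares fits on deterministic partitions, and each of these has mean squared $L^2$ error $O(1/n)$. Since $\varepsilon$ was arbitrary, the theorem follows. ∎
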